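\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The Optimal Order of Near Cloaking by Concentric Coatings:\\ The Conductivity Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best order of near-cloaking obtainable from $N$ concentric coatings of an insulated ball in $\RR^d$, $d\ge2$, is exactly $\rho^{2N+d}$. The lower bound is uniform over all radii and conductivities, which may depend on $\rho$. The order is attained with any prescribed conductivities lying alternately above and below that of the background, for instance with two materials of arbitrarily low contrast. In the plane, no other conductivities cancel the first $N$ Generalized Polarization Tensors. These results rest on a nonlinear version of Descartes' rule of signs for layered conductors.
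\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications.} 35R30, 34B20, 30E05}

\noindent{\footnotesize {\bf Key words.} cloaking, generalized polarization tensor, rule of signs, Stieltjes continued fraction}

\section{Introduction}

Electrical impedance tomography sees a body only through its Dirichlet-to-Neumann (DtN) map. Greenleaf {\it et al.} \cite{GLU} showed that a region can be hidden from this map by blowing up a point to a ball, and the same idea underlies the electromagnetic cloaks of \cite{Le,PSS}. The conductivity obtained in this way is singular. Kohn {\it et al.} \cite{KSVW} blow up a ball of small radius $\rho$ instead, and obtain a regular cloak whose error is of order $\rho^d$. Ammari, Kang, Lee and Lim \cite{AKLL} proved that in the plane the error drops to $O(\rho^{2N+2})$ if the small ball is insulated and carries $N$ concentric coatings which cancel the generalized polarization tensors (GPTs) up to order $N$. They found such coatings numerically and left their existence open.

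Heumann and Vogelius \cite{HV} extended this scheme to arbitrary cloaked objects, and Gemida and Lim \cite{GL} used it to design laminates. The work closest to ours is that of Sun and Deng \cite{SD}. Using the Brouwer degree, they showed in dimensions two and three that for any prescribed radii the conductivities can be chosen so as to cancel the first $N$ GPTs, and they proved uniqueness for proportional radii. They also address, for fixed radii, the insufficiency of $N-1$ coatings for order $N$. Noncircular structures are constructed in \cite{Ch,DLT}. In all these concentric designs the materials are the output of the construction. Moreover, $N$ coatings have $2N$ parameters, and these can be made to depend on $\rho$. To our knowledge, no lower bound has ruled out a better order than that of \cite{AKLL}.

The purpose of this paper is to find the optimal order and the materials which attain it. Our main result, Theorem \ref{main}, shows that in every dimension $d\ge2$
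\[
\inf_{N\text{ concentric coatings}}\|\Lambda_{\rm cloak}-\Lambda_{\rm background}\|\asymp\rho^{2N+d}\qquad\text{as }\rho\to0 .
\]
The infimum is over all conductivities and all radii which fit in the device. The upper bound holds with \emph{any} given conductivities which alternate about the background value, once the radii are suitably chosen. In the plane, this alternation is also necessary for the first $N$ GPTs to vanish (Theorem \ref{materials}). The key is a rule of signs (Theorem \ref{rule}): the number of degrees at which the GPT vanishes is at most the number of sign changes among the jumps of the conductivity. This also explains the fluctuating profiles computed in \cite{AKLL}. For the two bounds, we need such a count to survive every degeneration of the radii and conductivities.

For weak contrasts, the GPT of degree $k$ is to first order an exponential sum in $k$, and the rule reduces to that of Descartes. The classical proof applies Rolle's theorem to successive divided differences. We replace these by the errors of interpolation by certain Stieltjes continued fractions, which we call ladders, and count sign changes in the manner of Budan and Fourier. For $d=2$ our interpolation theorem is closely related to Nevanlinna--Pick interpolation with a degree constraint \cite{BGL,Ge}. For $d\ge3$ the ladders may have additional poles, and we give a direct proof which allows for them. The use of degree theory for the existence question follows \cite{SD}.

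The paper is organized as follows. Section 2 reduces the problem to a Riccati equation, and Section 3 treats interpolation by ladders. In Section 4 we prove the rule of signs and construct GPT-vanishing structures from prescribed materials. Section 5 establishes the optimal order of near-cloaking. Examples and a short conclusion follow.

\section{Radial behavior of the solution}

Let $\nu=(d-2)/2$, and let $B_r$ be the ball of radius $r$ centered at the origin. A \emph{structure with $N$ coatings} has radii $1=r_{N+1}<r_N<\dots<r_1$. Its conductivity $\sigma$ equals $\sigma_j\in(0,\infty)$ for $r_{j+1}<|x|<r_j$, equals $\sigma_0=1$ for $|x|>r_1$, and equals $\sigma_{N+1}\in[0,\infty]$ in the core $B_1$. The core is insulated if $\sigma_{N+1}=0$.

Let $U(r)\mathcal Y(x/r)$ solve $\nabla\cdot\sigma\nabla u=0$, where $\mathcal Y$ is a spherical harmonic of degree $k\ge1$. The function $y=r\sigma U'/U$ is continuous in $r$, equals $\sigma_{N+1}k$ at $r=1$, and satisfies
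\begin{equation}\label{ric}
\frac{dy}{dt}=\sigma\lambda-2\nu y-\frac{y^2}{\sigma},\qquad t=\ln r,\quad \lambda=k(k+2\nu).
\end{equation}
On an interval where $\sigma$ is constant,
\begin{equation}\label{w}
w:=\frac{y-\sigma k}{y+\sigma(k+2\nu)}\quad\text{is a constant multiple of } r^{-(2k+d-2)},
\end{equation}
and $|w|\le1$ when $y\in[0,\infty]$. We put
\begin{equation}\label{Mk}
M_k:=r^{2k+d-2}\,w,\qquad r>r_1 .
\end{equation}
Outside the structure, $U$ is a multiple of $r^k-M_kr^{-k-d+2}$. Hence $M_k$ is the contracted GPT of degree $k$, up to a nonzero factor which is $2\pi k$ in the normalization of \cite{AKLL}. The off-diagonal contracted GPTs vanish by symmetry. Note that $M_k=0$ if and only if $y=k$ at $r=r_1$. These formulas make sense for every real $k>0$.

To include degenerate coatings, we define a \emph{piece} of length $\ell\ge0$ to be the flow, for time $\ell$, of
\begin{equation}\label{piece}
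\frac{dy}{ds}=X(y):=a\lambda-2\nu\sqrt{ab}\,y-by^2,\qquad a,b\ge0,\quad a+b=1 .
\end{equation}
Its conductivity is $\sqrt{a/b}\in[0,\infty]$. If $ab>0$, we call the piece a \emph{layer}. It is then the flow of \eqref{ric} over a $t$-interval of length $\sqrt{ab}\,\ell$. If $b=0$ or $a=0$, we call it a conducting or a resistive \emph{sheet}, and it acts by
\[
\sC_\ell:\ y\mapsto y+\ell\lambda\qquad\text{or}\qquad \sR_\ell:\ y\mapsto \frac{y}{1+\ell y},
\]
respectively. In all cases, writing $y=v/u$, the flow is induced by the linear system $u'=bv$, $v'=a\lambda u-2\nu\sqrt{ab}\,v$. The exit value is therefore continuous in the entering value $y\in[0,\infty]$, in $a\in[0,1]$ and in $\ell\in[0,\infty)$. A \emph{chain} consists of a core $c\in[0,\infty]$, which provides the initial function $y=ck$, followed by finitely many pieces, listed from the inside outwards.

\begin{lemma}\label{long}
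Suppose that the lengths of a sequence of pieces tend to $\infty$ and their conductivities tend to $\bar\sigma\in[0,\infty]$. Then, for each $k>0$, the exit values tend to $\bar\sigma k$, whatever the entering values.
\end{lemma}

\begin{proof}
For $0<\bar\sigma<\infty$ use \eqref{w}. If $\bar\sigma=\infty$, then for each $L$ we eventually have $X\ge\lambda/2$ on $[0,L]$, so the exit value is at least $L$. If $\bar\sigma=0$, argue in the same way with $1/y$.
\end{proof}

Let $\cS$ be the class of functions
\[
y=\int_{[0,\infty]}\frac{(1+x)\lambda}{x+\lambda}\,d\mu(x),
\]
where $\mu$ is a finite positive measure. These are the complete Bernstein functions of $\lambda$. The class $\cS$ is a convex cone, is closed under finite pointwise limits, contains $k=\sqrt{\lambda+\nu^2}-\nu$, and contains $\lambda/y$ whenever it contains $y\not\equiv0$ \cite[Chapters 6, 7]{SSV}. The \emph{index} of $y$ is the number of points in the support of $\mu$, those in $(0,\infty)$ being counted twice. It is finite exactly when $y$ is rational in $\lambda$.

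Given \emph{nodes} $0<k_1<\dots<k_n$, the \emph{data} of $y$ are $\By=(y_1,\dots,y_n)$, where $y_i=y(k_i)$. For $j\le n$, let $\cP_j$ be the interior of the convex cone formed by the first $j$ data of all functions in $\cS$. The kernels $(1+x)\lambda_i/(x+\lambda_i)$ form a Chebyshev system on $[0,\infty]$. We may thus use two classical facts on moment cones \cite[Chapter II]{KS}, the second being the theorem on principal representations.
\begin{itemize}
\item[(M1)] The data of $y\in\cS$ lie in $\cP_n$ if and only if the index of $y$ is at least $n$.
\item[(M2)] Each point of $\cP_n$ is the data of exactly one $y\in\cS$ which has index $n$ and no atom at $0$.
\end{itemize}

A \emph{ladder} is the function obtained from a core $0<c<\infty$ by $m\ge0$ sheets of positive lengths and alternating kinds. A \emph{closed ladder} is obtained in the same way from the core $0$, starting with $\sC$, or from the core $\infty$, starting with $\sR$.

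\begin{lemma}\label{stieltjes}
{\rm(i)} A closed ladder with $m\ge1$ sheets has index $m$. Those with core $0$ are exactly the functions of index $m$ with no atom at $0$, and the function determines the lengths.

{\rm(ii)} Every piece maps $\cP_n$ into itself. If a chain has a core $0<c<\infty$ or contains a layer of positive length, then its exit data lie in $\cP_n$.
\end{lemma}

\begin{proof}
Part (i) is the Stieltjes continued fraction. For a nonzero rational $y\in\cS$, the interlacing of zeros and poles shows that $y$ and $\lambda/y$ have the same index, and exactly one of them has an atom at $\infty$. The sheet $\sC$ adds such an atom to $y$, the sheet $\sR$ adds one to $\lambda/y$, and removing the atom reverses the step. Sheets do not affect whether $y(0+)=\mu(\{0\})$ vanishes.

Sheets and multiplication by positive constants preserve $\cS$. By the Lie product formula, so do layers. Since a piece acts on the data by an open map, it preserves $\cP_n$. After a layer we have $y\sim\sigma k\sim\sigma\sqrt\lambda$ as $k\to\infty$, by \eqref{w}. Such a function is not rational in $\lambda$, nor is $ck$, and sheets preserve this property. Now apply (M1).
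\end{proof}

\section{Interpolation by ladders}

We write a ladder as $y=v/u$, starting from $(u,v)=(1,ck)$ and applying
\[
\sC_\ell:(u,v)\mapsto(u,v+\ell\lambda u),\qquad \sR_\ell:(u,v)\mapsto(u+\ell v,v).
\]
Then $u$ and $v$ are polynomials in $k$ with nonnegative coefficients, with $u=1$ and $v=0$ at $k=0$. The \emph{type} of a ladder with $m\ge1$ sheets is the kind of its outer sheet. If this sheet has length $\ell$, then as $k\to\infty$
\begin{equation}\label{deg}
\begin{array}{llll}
\text{type }\sC:&\deg u=m-1,&\deg v=m+1,& y\sim\ell\lambda,\\
\text{type }\sR:&\deg u=m,&\deg v=m,& y\to1/\ell .
\end{array}
\end{equation}
In particular, the function $y$ determines the sheets and the core.

In this section we also use the variable $\kappa=k+\nu$. We put $f^*(\kappa)=f(-\kappa)$ and $\Pi=\{\operatorname{Re}\kappa>0\}$. Since $\lambda=\kappa^2-\nu^2$ is even and both steps have determinant one,
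\begin{equation}\label{wr}
vu^*-v^*u=2c\kappa,\qquad y-y^*=\frac{2c\kappa}{uu^*}.
\end{equation}

\begin{lemma}\label{zeros}
The zeros of $u$ in $\Pi$ are simple and lie in the interval $0<\kappa<\nu$. Between two consecutive ones there is a zero of $u^*$.
\end{lemma}

\begin{proof}
In the open first quadrant, $k$ and $\lambda$ have positive imaginary parts. By induction on the number of sheets, $u\ne0$ and $\operatorname{Im}y>0$ there. Also $u\ge1$ for $\kappa\ge\nu$. At a zero $\beta\in(0,\nu)$ of $u$, \eqref{wr} gives $v(\beta)u^*(\beta)>0$, so $y$ has a pole. Since $\operatorname{Im}y>0$ above the axis, the pole is simple and its residue $v(\beta)/u'(\beta)$ is negative. Hence $u^*(\beta)u'(\beta)<0$, and the sign of $u'$ alternates at consecutive zeros.
\end{proof}

The next lemma is the source of all our bounds on numbers of zeros.

\begin{lemma}\label{key}
Let $u_1,u_2$ be denominators of ladders. Let $P=k\prod_{i=1}^{n-1}(k-k_i)$ with all $k_i>0$, and let $Q$ be a nonzero real polynomial of degree $e\le n-3$. Put $f=PQ/(u_1u_2)$. Then there is no $C\ge0$ such that
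\begin{equation}\label{contact}
f/f^*=1+(-1)^eC\kappa^{-2e-1}+O(\kappa^{-2e-2})\quad\text{as }\kappa\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The rational function
\[
H=\frac{f}{f^*}=\frac{PQ\,u_1^*u_2^*}{P^*Q^*\,u_1u_2}
\]
is real on the real axis and has modulus one on the imaginary axis. For $G\subset\Pi$, let $\ord G$ be the number of zeros minus the number of poles of $H$ in $G$. Suppose that $G\cap\RR=[\beta,\infty)$ with $0<\beta<\nu$. Then $P$ has $n$ zeros in $G$, $P^*$ has none, and $Q^*$ has at most $e$. By Lemma \ref{zeros}, $u_i$ has at most one more zero in $G$ than $u_i^*$. Hence
\begin{equation}\label{ord}
\ord G\ge n-e-2>0 .
\end{equation}
The same count gives $\ord\Pi>0$ if $\nu>0$. If $\nu=0$, the $u_i$ have no zeros in $\Pi$, so $\ord\Pi\ge n-1-e>0$. Thus $H$ is not constant.

Suppose that \eqref{contact} holds. Since $HH^*=1$, we have $H-1\sim C'\kappa^{-2j-1}$ with $C'\ne0$, where either $j>e$, or $j=e$ and $(-1)^jC'>0$. The number of directions in $\Pi$ along which $C'\kappa^{-2j-1}>0$ is $j+1$ if $(-1)^jC'>0$, and $j$ otherwise. In either case it is at least $e+1$.

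Choose a small $\theta>0$ such that the ray $\{1+\tau e^{i\theta}:\tau>0\}$ contains no critical value of $H$. Its preimage is a disjoint union of arcs, each running from a point where $H=1$ to a pole. A pole of order $q$ is the end of exactly $q$ arcs. The ray misses the real axis and the unit circle, so each arc stays in an open quadrant. At least $e+1$ arcs in $\Pi$ start at $\infty$. Away from the zeros of $u_1u_2$, the poles of $H$ in $\Pi$ have total order at most $e$. So one of these arcs ends at a zero $\beta\in(0,\nu)$ of $u_1u_2$, which is a pole of $H$ of some order $q$.

This arc and its complex conjugate, together with $\beta$ and $\infty$, form a Jordan curve. It bounds a domain $G_0\subset\Pi$ with $G_0\cap\RR=(\beta,\infty)$. Apply the argument principle to $G_0$ with a small disk about $\beta$ removed. The two arcs contribute at most $2\theta$ to the variation of $\arg H$, and the circular arc contributes at most $2\pi q+o(1)$. Therefore $\ord G_0\le q$, that is, $\ord(G_0\cup\{\beta\})\le0$. This contradicts \eqref{ord}.
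\end{proof}

Consider a ladder with $m$ sheets of lengths $\ell_1,\dots,\ell_m$, and let $(u_{(j)},v_{(j)})$ be the pair entering the $j$-th sheet. Matrices of determinant one preserve $u\,\delta v-v\,\delta u$. Hence the first variation of $y$ with respect to its parameters is given by
\begin{equation}\label{var}
u^2\,\delta y=k\,\delta c+\sum_{\sC\text{ sheets}}\lambda u_{(j)}^2\,\delta\ell_j-\sum_{\sR\text{ sheets}}v_{(j)}^2\,\delta\ell_j .
\end{equation}
By \eqref{deg}, the $j$-th sheet contributes a polynomial of degree $2j$. So the polynomials \eqref{var} form a space $\cW$ of dimension $m+1$.

\begin{prop}\label{cheb}
{\rm(i)} Two distinct ladders with at most $m$ sheets agree at no more than $m$ points $k>0$.

{\rm(ii)} For a ladder with $m$ sheets, a nonzero element of $\cW$ has at most $m$ zeros $k>0$.
\end{prop}

\begin{proof}
Both statements are clear for $m=0$. Let $m\ge1$ and suppose that there are $m+1$ zeros. We apply Lemma \ref{key} with $n=m+2$ to a numerator $W=PQ$, which also vanishes at $k=0$.

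For (ii), let $f=\delta y=W/u^2$. Since $\deg W\le2m$, we have $e\le m-2$. Varying \eqref{wr} gives $f-f^*=O(\kappa^{1-2\deg u})$, and so $f/f^*-1=O(\kappa^{1-\deg W})$. As $\deg W-1=e+m+1\ge2e+3$, \eqref{contact} holds with $C=0$, which is impossible.

For (i), let $f=v_1/u_1-v_2/u_2=W/(u_1u_2)$. Since $\deg W\le2m+1$, we have $e\le m-1$. Put $p_i=\deg u_i$, numbered so that $p_1\le p_2\le m$, and let $g=\deg W-p_1-p_2$. Then $g\le2$ by \eqref{deg}. By \eqref{wr}, $f/f^*-1=O(\kappa^{-(g+2p_1-1)})$, and
\[
(g+2p_1-1)-(2e+1)=2(m-p_2)+2-g .
\]
So \eqref{contact} holds with $C=0$ unless $p_2=m$ and $g=2$. In that case the second ladder has type $\sR$, the first has type $\sC$, and $e=p_1<p_2$. Then $f\sim\ell\kappa^2$ and $f-f^*\sim2c_1\kappa/(u_1u_1^*)$, where $\ell$ and $c_1$ are the outer length and the core of the first ladder. This gives \eqref{contact} with $C>0$, which is again impossible.
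\end{proof}

\begin{prop}\label{interp}
Every $\By\in\cP_n$ is the data of exactly one ladder $\Phi_n$ with at most $n-1$ sheets, and the values of $\Phi_n$ depend continuously on $\By$. For $n\ge2$, let
\[
E_n:=y_n-\Phi_{n-1}(k_n),
\]
where $\Phi_{n-1}$ interpolates the first $n-1$ data. If $E_n=0$, then $\Phi_n=\Phi_{n-1}$. If $E_n\neq0$, then $\Phi_n$ has exactly $n-1$ sheets and its parameters are smooth functions of $\By$. Its type is $\sC$ if $E_n>0$, and $\sR$ if $E_n<0$.
\end{prop}

\begin{proof}
Uniqueness is Proposition \ref{cheb}(i).

Consider a sequence of ladders with at most $n-1$ sheets whose data converge to a point of $\cP_n$. Pass to a subsequence with a fixed pattern of sheets and with parameters converging in $[0,\infty]$. Suppose that a length tends to $\infty$, or that $c$ tends to $0$ or $\infty$. Then the limit data are those of a core $0$ or $\infty$ followed by at most $n-1$ sheets. By Lemma \ref{stieltjes}(i) and (M1), these are not in $\cP_n$. So the subsequence converges to a ladder with at most $n-1$ sheets. Together with uniqueness, this compactness proves continuity.

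We prove existence by induction, starting from $\Phi_1=(y_1/k_1)k$. The open convex set $\cP_n$ projects onto $\cP_{n-1}$. It contains the continuous graph $\Sigma=\{E_n=0\}$, which consists of the data of ladders with at most $n-2$ sheets. Hence $\cP_n\setminus\Sigma$ has exactly two components. The ladders of a given type with $n-1$ sheets are parametrized by $(0,\infty)^n$. By Proposition \ref{cheb}, their data map is an injective local diffeomorphism into $\cP_n\setminus\Sigma$. By the compactness above, its image is relatively closed, and so is a component. The two types have disjoint images, and therefore cover both components.

It remains to find the sign of $E_n\ne0$. By Proposition \ref{cheb}(i), $\Phi_n-\Phi_{n-1}$ has no zero beyond $k_{n-1}$, so $E_n$ has the sign of this difference for large $k$. Suppose that both ladders have the same type. Then the outer sheet of $\Phi_{n-1}$ is the shorter one. Otherwise we could remove the outer sheet of $\Phi_n$ from both, and obtain two distinct ladders with at most $n-2$ sheets agreeing at $n-1$ nodes. In all cases the sign now follows from \eqref{deg}.
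\end{proof}

\section{GPT vanishing structures}

Fix nodes $k_1<\dots<k_n$, and let $\By(s)\in\cP_n$ evolve by \eqref{piece}. Define
\begin{equation}\label{D}
D_1=a-b(y_1/k_1)^2,\qquad D_j=(-1)^jE_j\quad(2\le j\le n).
\end{equation}
The sign of $D_1$ is that of $\sqrt{a/b}-y_1/k_1$. It is constant along a piece, because in a layer $k_1\sqrt{a/b}$ is an equilibrium. Throughout, a sign may be $+$, $-$ or $0$. The following lemma plays the role of Rolle's theorem.

\begin{lemma}\label{rolle}
Let $1\le j<n$, and let $I$ be an interval in a piece. Suppose either that $D_j\ne0$ on $I$, or that each of $D_1,\dots,D_j$ has constant sign on $I$. Then
\[
D_{j+1}'+gD_{j+1}=G_j\quad\text{on }I,
\]
where $g$ is continuous on the piece and $G_j$ has constant sign on $I$. In a layer this is the sign of $D_j$. In a sheet it is the sign of $D_j$ or zero.
\end{lemma}

\begin{proof}
Whenever $\Phi_j$ is differentiable in $s$, put $\Delta_j(k)=X(\Phi_j(k))-\partial_s\Phi_j(k)$. This function vanishes at $k_1,\dots,k_j$, and
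\[
E_{j+1}'=-\Big(2\nu\sqrt{ab}+b\big(y_{j+1}+\Phi_j(k_{j+1})\big)\Big)E_{j+1}+\Delta_j(k_{j+1}).
\]
We show that on $I$ either $\Delta_j\equiv0$, or $(-1)^{j+1}\Delta_j(k)$ is nonzero and has the sign of $D_j$ for all $k>k_j$. We also show that the first case occurs only if $D_j=0$ or $ab=0$.

For $j=1$, direct computation gives $\Delta_1=D_1\,k(k-k_1)$.

Let $j\ge2$ and $D_j\ne0$. Then $\Phi_j=v/u$ has $j-1$ sheets and is smooth in $s$. Its space $\cW$ contains $u^2\partial_s\Phi_j$. It also contains $u^2\Phi_j$, since a positive multiple of a ladder is a ladder with the same pattern. For type $\sR$ it contains $v^2$, and for type $\sC$ it contains $\lambda u^2$. Hence
\[
u^2\Delta_j\in a\lambda u^2+\cW\ \ \text{ if }E_j<0,\qquad u^2\Delta_j\in -bv^2+\cW\ \ \text{ if }E_j>0 .
\]
If the displayed coefficient $a$ or $b$ is zero, then $\Delta_j\equiv0$ by Proposition \ref{cheb}(ii), since it has $j$ zeros. Otherwise $u^2\Delta_j$ has degree $2j$, and its leading coefficient has the sign of $-E_j$. It belongs to the space $\cW$ of a ladder with $j$ sheets, obtained by adding one more. By Proposition \ref{cheb}(ii), it has no zero beyond $k_j$. This gives the stated sign.

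Finally, let $j\ge2$ and $D_j=0$ on $I$. Then $\Phi_j=\Phi_{j-1}$, so $\Delta_j=\Delta_{j-1}$ vanishes at $k_j>k_{j-1}$. By induction it vanishes identically.
\end{proof}

Multiply by the integrating factor $e^{\int g}$ and use induction on $j$. We see that all the $D_j$ have constant signs on a sufficiently short open interval on either side of any point $s_0$ of a piece. Moreover:
\begin{itemize}
\item[$(*)$] If $D_{j+1}(s_0)=0$, then $D_{j+1}$ has the sign of $D_j$ just after $s_0$, and the sign of $-D_j$ just before $s_0$. In a sheet it may instead be zero.
\end{itemize}

Let $S^+$ denote the largest number of sign changes of a finite sequence when its zeros are replaced by arbitrary nonzero numbers. For $\epsilon=\pm1$, put
\[
V=S^+(D_1,\dots,D_n),\qquad V_\epsilon=S^+(\epsilon,D_1,\dots,D_n).
\]
At an interface between two pieces only $D_1$ changes, so $V$ increases by at most one there. If $y_i=k_i$ for all $i$, then $D_2=\dots=D_n=0$ and $V=n-1$.

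\begin{lemma}\label{mono}
The functions $V$ and $V_\epsilon$ are nonincreasing along each piece.
\end{lemma}

\begin{proof}
Both are upper semicontinuous. It therefore suffices to show that their values just before any $s_0$ are at least their values at $s_0$. The zeros among the $D_j(s_0)$ form blocks, and the number of sign changes can be maximized block by block. By $(*)$, a block which starts with $D_1$ is still zero just before $s_0$. Any other block follows a nonzero entry, and it is optimal to fill it with alternating signs, beginning with the sign opposite to that entry. By $(*)$, just before $s_0$ the block consists of an initial part of this alternating string followed by zeros. So the optimal filling is still available.
\end{proof}

\begin{lemma}\label{start}
Suppose that a ladder or closed ladder with core $c$ and $m<n$ sheets is followed by a layer of conductivity $\sigma$, where $\sigma\ne c$ if $m=0$. Shortly after the entry into the layer, $D_{m+1},\dots,D_n$ are nonzero and have a common sign. If $m=0$, it is the sign of $\sigma-c$.
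\end{lemma}

\begin{proof}
Let the entry be at $s=0$, and suppose first that $0<c<\infty$. At $s=0$ we have $D_{m+1}\ne0$, and $D_j=0$ for $j>m+1$. By Lemma \ref{rolle}, all these have the sign of $D_{m+1}$ on $(0,\delta]$, as long as $D_{m+1}\ne0$ on $[0,\delta]$.

Now let $c\in\{0,\infty\}$. If $m\ge1$, the first data at $s=0$ lie in $\cP_m$ but not in $\cP_{m+1}$. So $D_{m+1}$, which is defined and continuous on $\cP_m\times\RR$, is nonzero there. Replace $c$ by a finite positive $c'$ close to $c$. For some $\delta>0$ independent of $c'$, the function $D_{m+1}$ then has a fixed nonzero sign, say $+$, on $[0,\delta]$. This is also true for $m=0$, with the sign of $\sigma-c$. Apply the first case and let $c'\to c$. Since the limit data lie in $\cP_n$ for $s>0$, we obtain $D_{m+1}>0$ and $D_j\ge0$ for $j>m+1$ on $(0,\delta]$. By Lemma \ref{rolle}, applied successively for $j=m+2,\dots,n$, the function $e^{\int g}D_j$ is strictly increasing there, and hence positive.
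\end{proof}

To \emph{reduce} a chain, we delete the pieces of length zero, delete initial pieces whose conductivity equals $c$, and merge adjacent pieces of equal conductivity. This does not change the exit function.

\begin{prop}\label{count}
Consider a chain with core $c$ and $p$ pieces.

{\rm(i)} If the reduced chain contains a layer, then $V\le p-1$ at its exit, for any choice of nodes.

{\rm(ii)} If the exit function satisfies $y(k)=k$ at $p+1$ points $k>0$, then $c=1$ and every piece of positive length has conductivity $1$.
\end{prop}

\begin{proof}
(i) Let $m$ sheets precede the first layer of the reduced chain. Shortly after the entry into this layer we have $V\le m$, by Lemma \ref{start}, or trivially if $m\ge n$. At most $p-m-1$ interfaces follow, and Lemma \ref{mono} gives the bound.

(ii) Take the $p+1$ points as nodes. The exit data lie in $\cP_{p+1}$ and have $V=p$. By (i), the reduced chain contains no layer. Its core is not $0$ or $\infty$, by Lemma \ref{stieltjes}(i) and (M1). So it is a ladder with at most $p$ sheets, and by Proposition \ref{cheb}(i) it equals the ladder $k$.
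\end{proof}

We can now prove the rule of signs.

\begin{theorem}\label{rule}
Consider a structure with $N$ coatings and any core, with $\sigma\not\equiv1$. The number of real $k>0$ for which $M_k=0$ is at most the number of sign changes in
\[
\sigma_0-\sigma_1,\ \ \sigma_1-\sigma_2,\ \ \dots,\ \ \sigma_N-\sigma_{N+1},
\]
zero terms being omitted. In particular, at most $N$ of the GPTs $M_1,M_2,\dots$ vanish.
\end{theorem}

\begin{proof}
Take $n$ zeros as nodes. Append a layer of the background to the coatings, and reduce the resulting chain. In each layer, let $\epsilon$ be the sign of the jump of the conductivity by which the layer is entered. By Lemma \ref{start}, $V_\epsilon=0$ early in the first layer.

At an interface we first update $\epsilon$. This increases $V_\epsilon$ by at most one, and only if $\epsilon$ changes. We then update $D_1$, whose sign can only move towards the new $\epsilon$. Since
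\[
S^+(\epsilon,-\epsilon,D_2,\dots)=S^+(\epsilon,0,D_2,\dots)\ge S^+(\epsilon,\epsilon,D_2,\dots),
\]
the second step does not increase $V_\epsilon$. By Lemma \ref{mono}, the final value of $V_\epsilon$ is at most the number of sign changes of the jumps. In the background all the $D_j$ vanish, so this final value is $n$.
\end{proof}

The next theorem shows that the bound $N$ is attained, with great freedom in the materials.

\begin{theorem}\label{materials}
Let the core be insulated, and let $\sigma_1,\dots,\sigma_N\in(0,\infty)$ satisfy
\begin{equation}\label{alt}
\sigma_N>1,\quad\sigma_{N-1}<1,\quad\sigma_{N-2}>1,\quad\dots
\end{equation}
Then there are radii $r_1>\dots>r_N>r_{N+1}=1$ such that $M_1=\dots=M_N=0$. If $d=2$, such radii exist only if \eqref{alt} holds.
\end{theorem}

\begin{proof}
\emph{Existence.} Regard the coatings as pieces with unknown lengths $\boldsymbol\ell\in(0,\infty)^N$. As $\tau$ runs over $[0,1]$, move the parameter $a$ of each piece linearly to $1$ if its conductivity exceeds $1$, and to $0$ otherwise. No conductivity takes the value $1$ along the way. Let $T_\tau(\boldsymbol\ell)=(y(k)-k)_{k=1}^N$, where $y$ is the exit function.

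The zeros of all the maps $T_\tau$ lie in one compact subset of $(0,\infty)^N$. If not, there is a sequence of zeros along which $\tau$ converges, the lengths converge in $[0,\infty]$, and some length tends to $0$ or $\infty$. If some length tends to $\infty$, then by Lemma \ref{long} the outermost such piece acts in the limit as a new core. In either case we obtain a chain with core different from $1$ and at most $N-1$ pieces, which satisfies $y(k)=k$ for $k=1,\dots,N$. This contradicts Proposition \ref{count}(ii).

For $\tau=1$ the chain is a closed ladder with core $0$ and $N$ sheets. By Lemma \ref{stieltjes}(i), (M1) and (M2), the map $T_1$ is injective and has a zero. A continuous injective map has Brouwer degree $\pm1$ at a point of its image. By homotopy invariance, $T_0$ has a zero, and its components determine the radii.

\emph{Necessity for $d=2$.} Suppose that $M_1=\dots=M_N=0$ and that \eqref{alt} fails. By Theorem \ref{rule}, $\sigma_1\ne1$, and the analytic function $\phi(k)=y(k)-k$, taken at $r=r_1$, has exactly $N$ positive zeros. By \eqref{ric}, $\phi(k)$ is strictly increasing in $\sigma_1$. Under a small change of $\sigma_1$, a zero of odd order persists as a sign change. A zero of even order produces two sign changes for one of the two directions of change. Choosing the direction which suits at least half of the even zeros, we may assume that $\phi$ has at least $N$ sign changes. After a further small perturbation, we may also assume that no $\sigma_j$ equals $1$, while \eqref{alt} still fails.

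Replace the insulated core by a core $c\in[1/2,2]$ followed by a layer of conductivity $\delta$ and unit thickness in $t$. The value leaving this layer is at most $\delta k\coth k$. So we can fix $\delta<1/2$ such that, for all these $c$, the new function $\phi$ has $N$ zeros in a fixed compact subset of $(0,\infty)$.

Since $d=2$, the quotient $Y=y/k$ satisfies $dY/dt=k(\sigma-Y^2/\sigma)$. Thus $Y\to c$ as $k\to0$, uniformly along the chain and in $c$. For a small $k_0>0$ we can therefore choose $c$ so that $\phi(k_0)=0$, and $Y(k_0)$ is then close to $1$ along the whole chain.

Use $k_0$ and the $N$ other zeros as nodes. In each of the $N+1$ layers, $D_1$ has the sign of $\sigma-1$. We have $V=0$ early in the first layer and $V=N$ at the exit. By Lemma \ref{mono}, $D_1$ must change sign at each of the $N$ interfaces between layers. Since $\delta<1$, this gives \eqref{alt}, a contradiction.
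\end{proof}

\section{Near-cloaking of optimal order}

From now on the core is insulated. We first show that the obstruction in Theorem \ref{rule} is uniform.

\begin{prop}\label{uniform}
There is a constant $\gamma=\gamma(N,d)>0$ such that every structure with at most $N$ coatings satisfies
\begin{equation}\label{gamma}
\max_{1\le k\le N+1}r_1^{2(N+1-k)}|M_k|\ge\gamma .
\end{equation}
\end{prop}

Before the proof, we note that neither the radii nor the conductivities range over a compact set here. A coating may collapse to a sheet, become an effective core, or fade into the background while growing arbitrarily thick. The weights in \eqref{gamma} account for the last possibility.

\begin{proof}
Use the nodes $1,\dots,N+1$, and write $\Bk=(1,\dots,N+1)$. Suppose that the left side of \eqref{gamma} tends to zero along a sequence of structures. By \eqref{w} and \eqref{Mk}, the data at $r=r_1$ satisfy
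\begin{equation}\label{eta}
|\By-\Bk|=o\big(r_1^{-2N-d}\big).
\end{equation}
Number the pieces $1,\dots,N$ from the inside, adding pieces of length zero if necessary. Pass to a subsequence along which all conductivities and lengths converge in $[0,\infty]$.

Call a piece \emph{long} if its length tends to $\infty$. The long pieces separate the others into blocks, possibly empty. By Lemma \ref{long}, the exit data of each block converge to those of a limit chain. The core of this chain is $0$ for the first block, and is the limit conductivity of the preceding long piece for the others. Call a block \emph{trivial} if its limit exit data equal $\Bk$. By Proposition \ref{count}(ii), a trivial block has limit core $1$, and each of its pieces has length tending to $0$ or conductivity tending to $1$.

The last block is trivial and the first is not. The last nontrivial block is thus followed by a long piece, say the $J$-th, whose conductivity tends to $1$. Cut this piece at unit length from its entry. The data at the cut converge to the exit data $\By^\circ$ of a chain with at most $J$ pieces, the last being a layer of conductivity $1$. This layer survives reduction, because the data entering it differ from $\Bk$. Hence $\By^\circ\in\cP_{N+1}$ and, by Proposition \ref{count}(i),
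\begin{equation}\label{Vcut}
V\le J-1\quad\text{at }\By^\circ .
\end{equation}

For each structure of the sequence, solve \eqref{piece} backwards from $r=r_1$ to the cut, starting from exactly $\Bk$. Call this solution $\tilde\By$. Each piece on the way has length tending to $0$ or conductivity tending to $1$, and the true data $\By$ at its ends converge to $\Bk$ or $\By^\circ$. For a piece of the first kind, the backward flow is uniformly Lipschitz near these values. For a piece of the second kind, of thickness $h$ in $t$, the backward flow multiplies differences of $w$ by $e^{(2k+d-2)h}\le e^{(2N+d)h}$. Near the limit values, the change of variable $y\mapsto w$ is uniformly bi-Lipschitz. The thicknesses add up to at most $\ln r_1$. Proceeding inwards piece by piece, we find from \eqref{eta} that $\tilde\By-\By\to0$ at each interface and at the cut. Since $w$ is monotone within a layer, $\tilde\By$ stays finite and positive in between.

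Thus $\tilde\By\to\By^\circ$ at the cut. The set $\cP_{N+1}$ is open, and $V$ is upper semicontinuous in the data and in $a$. So, far enough in the sequence, $\tilde\By$ lies in $\cP_{N+1}$ at the cut and satisfies $V\le J-1$ there, by \eqref{Vcut}. Now follow $\tilde\By$ forwards. It remains in $\cP_{N+1}$ and crosses $N-J$ interfaces, so $V\le N-1$ at $r=r_1$ by Lemma \ref{mono}. But there $\tilde\By=\Bk$ and $V=N$, a contradiction.
\end{proof}

We now form the cloak as in \cite{AKLL}. Let $0<\rho<1$ and $\rho r_1<2$, and put $\Psi_{1/\rho}(x)=x/\rho$. Let $F_\rho$ be a bi-Lipschitz map of $B_2$ onto itself which fixes $\partial B_2$ pointwise and sends $B_\rho$ onto $B_1$. The push-forward of a conductivity $\varsigma$ is
\[
(F_\rho)_*\varsigma=\frac{DF_\rho\,\varsigma\,DF_\rho^T}{|\det DF_\rho|}\circ F_\rho^{-1}.
\]
Denote by $\Lambda_{B_2,B}[\varsigma]$ the DtN map on $\partial B_2$ when $B$ is insulated. The visibility of the cloak is
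\[
\mathcal V_\rho[\sigma]:=\Big\|\Lambda_{B_2,B_1}\big[(F_\rho)_*(\sigma\circ\Psi_{1/\rho})\big]-\Lambda_{B_2,\emptyset}[1]\Big\|_{H^{1/2}(\partial B_2)\to H^{-1/2}(\partial B_2)} .
\]
The push-forward does not change the DtN map \cite{KSVW}. The first operator therefore multiplies spherical harmonics of degree $k\ge1$ by $y/2$, with $y$ taken at $r=2/\rho$. Both operators annihilate constants. By \eqref{w} and \eqref{Mk}, their difference has the eigenvalues
\begin{equation}\label{eig}
\frac{(k+\nu)\,w_k}{1-w_k},\qquad w_k=M_k\Big(\frac\rho2\Big)^{2k+d-2},\qquad |w_k|\le\Big(\frac{\rho r_1}{2}\Big)^{2k+d-2}.
\end{equation}
We arrive at our main theorem.

\begin{theorem}\label{main}
Let $d\ge2$ and $N\ge1$.

{\rm(i)} For any conductivities $\sigma_1,\dots,\sigma_N$ satisfying \eqref{alt}, there are radii and a constant $C$, independent of $\rho$, such that
\[
\mathcal V_\rho[\sigma]\le C\rho^{2N+d}\qquad\text{for }0<\rho\le1/r_1 .
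\]

{\rm(ii)} There is a constant $\gamma'>0$, depending only on $N$ and $d$, such that
\[
\mathcal V_\rho[\sigma]\ge\gamma'\rho^{2N+d}
\]
for every $0<\rho<1$ and every structure with at most $N$ coatings and $\rho r_1<2$.
\end{theorem}

\begin{proof}
(i) Take the radii from Theorem \ref{materials}. The eigenvalues \eqref{eig} vanish for $k\le N$. For $k>N$ they are bounded by $2(k+\nu)(\rho r_1/2)^{2N+d}$, which gives the estimate.

(ii) Choose $k\le N+1$ attaining the maximum in \eqref{gamma}. Since $r_1<2/\rho$,
\[
|w_k|\ge\gamma\,r_1^{-2(N+1-k)}(\rho/2)^{2k+d-2}\ge\gamma\,(\rho/2)^{2N+d}.
\]
The corresponding eigenvalue has modulus at least $|w_k|/2$. On spherical harmonics of degree at most $N+1$, the norms of $H^{1/2}$ and $H^{-1/2}$ are equivalent, with constants depending only on $N$ and $d$. This proves the lower bound.
\end{proof}

\section{Examples}

\noindent{\bf Example 1}. For $N=1$ and any $\sigma_1>1$, \eqref{w} gives the radius of the classical neutral coated ball,
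\[
r_1^d=\frac{1+(d-1)\sigma_1}{(d-1)(\sigma_1-1)} .
\]
In the plane one finds $M_2=r_1^6/(r_1^4+r_1^2+1)$. This exceeds $1/3$ and tends to $1/3$ as $\sigma_1\to\infty$.

\medskip

\noindent{\bf Example 2}. Fix two conductivities $\sigma_-<1<\sigma_+$, however close to $1$. By Theorem \ref{main}, $N$ alternating coatings of these two materials, starting with $\sigma_+$ at the core, achieve the order $\rho^{2N+d}$. No $N$ concentric coatings of any other materials achieve a higher order.

\medskip

\noindent{\bf Example 3}. Let $d=2$, and let $\sigma_+\to\infty$ and $\sigma_-\to0$ in Example 2. By the compactness argument in the proof of Theorem \ref{materials}, $r_1\to1$ and the coatings converge to the unique closed ladder with core $0$, $N$ sheets and $y(k)=k$ for $k=1,\dots,N$. (A thin-coating limit is also studied in \cite{SD}.) For this ladder, $u$ and $v$ are even in $k$, and $u+v/k$ has degree $N$. Hence $u-v/k=\prod_{j=1}^N(1-k/j)$, and
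\[
M_k\to-\prod_{j=1}^N\frac{j-k}{j+k},\qquad |M_{N+1}|\to\binom{2N+1}{N}^{-1}.
\]
The best constant in \eqref{gamma} is thus at most $\binom{2N+1}{N}^{-1}$ in the plane.

\section{Conclusion}

We have shown that $N$ concentric coatings cancel at most $N$ GPTs, and that the optimal order of the resulting near-cloak is $\rho^{2N+d}$ in every dimension. Tuning the coatings with $\rho$ does not improve this order, and restricting them to two given materials, one on each side of the background, does not worsen it. The constant $\gamma$ comes from a compactness argument, and we do not know whether Example 3 gives its best value. We have not proved that the radii in Theorem \ref{materials} are unique, nor that \eqref{alt} is necessary when $d\ge3$. The lower bound concerns concentric isotropic coatings and makes no claim about other geometries.

\end{document}
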